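\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals, stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\def\depth{\operatorname{depth}}
\def\ffrac{\operatorname{frac}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\frakc{\mathfrak{c}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\FFp{\mathbb{F}_{\!p}}
\def\NN{\mathbb{N}}
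\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title{Roberts's theorem on abelian extensions of regular rings is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts proved that the integral closure of a regular local ring in an abelian extension of invertible degree is Cohen-Macaulay. We prove a converse. Let $R$ be any regular local ring of characteristic $p>0$ and dimension $d\ge3$, and $G$ any finite abelian group whose order is divisible by $p$ and greater than $2$. Then each of $2,\dots,d-1$ is the depth of the integral closure of $R$ in some extension with Galois group $G$. The case $G=\ZZ/p\ZZ$ answers a question of Maithani, Singh, and Sridhar. We also treat nonabelian groups and mixed characteristic, and conclude that the group of order two is the only further group for which Roberts's theorem holds.
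\end{abstract}
\maketitle

\section{Introduction}

Our starting point is a theorem of Roberts \cite{Roberts}:

\begin{theorem}[Roberts]
\label{theorem:roberts}
Suppose $R$ is a regular local ring, and $L$ is a finite abelian extension of $\ffrac(R)$ whose degree is a unit in $R$. Then the integral closure of $R$ in $L$ is Cohen-Macaulay.
\end{theorem}

Neither condition on $L$ can simply be omitted. Roberts gave a counterexample with a nonabelian group \cite[Example~2]{Roberts}, and Koh gave one with group $\ZZ/3\ZZ$ in mixed characteristic $3$ \cite[Example~2.4]{Koh}; see \cite{Katz, KS} for positive results in mixed characteristic. In characteristic $p$, Maithani, Singh, and Sridhar used modular invariant rings to obtain a counterexample with group $(\ZZ/p\ZZ)^2$ over a polynomial ring in six variables \cite[Theorem~2.2]{MSS}, and to obtain Cohen-Macaulay defect $n-2$ with the group $(\ZZ/p\ZZ)^{n-1}$ in $2n$ variables. Counterexamples with the latter group, over power series rings in $n\ge3$ variables, also arise from the moderately ramified actions of Lorenzini and Schr\"oer \cite{LS}. Whether the group $\ZZ/p\ZZ$ always yields a Cohen-Macaulay ring in characteristic $p$ is \cite[Question~2.5]{MSS}. That paper answers it affirmatively for $p=2$, and for Artin-Schreier equations with squarefree denominator.

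We show that the answer is negative for every odd prime $p$: the integral closure of $\FFp[x,y,z]$ in the extension given by
\[
\eta^p-\eta\ =\ \frac{2xy^p+x^{p+2}}{(y^p+x^{p+1})^p}+\frac{1}{z^{p-1}}
\]
is not Cohen-Macaulay. More generally, Theorem~\ref{theorem:main} states that Roberts's conclusion fails over \emph{every} regular local ring of characteristic $p$ and dimension $d\ge3$, for \emph{every} abelian group of order divisible by $p$ other than $\ZZ/2\ZZ$, and that \emph{every} depth from $2$ to $d-1$ occurs. None of these ranges can be enlarged, since normal rings satisfy $(S_2)$ and quadratic extensions always give Cohen-Macaulay rings.

The same depths occur for each nonabelian group, over each complete regular local ring that contains an algebraically closed field, Theorem~\ref{theorem:nonabelian}. They also occur, for all of the groups above, over suitable regular local rings of mixed characteristic $p$, Theorem~\ref{theorem:mixed}; here the ring cannot be arbitrary, see Remark~\ref{remark:unramified}. Together, these results determine in each characteristic the finite groups for which Roberts's conclusion always holds, Corollary~\ref{corollary:classification}.

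\section{Modular extensions}

Let $R$ be a Noetherian normal domain and $G$ a finite group. A \emph{$G$-extension} of $R$ is the integral closure $S$ of $R$ in a Galois field extension of $\ffrac(R)$ with group $G$. It is \emph{totally ramified} at a prime $\frakp$ of $R$ if some prime of $S$ over $\frakp$ has inertia group $G$, equivalently, if the geometric fiber over $\frakp$ is a single point. In that case $S$ is totally ramified at each prime containing $\frakp$. Our main result is:

\begin{theorem}
\label{theorem:main}
Let $R$ be a regular local ring of characteristic $p>0$ and dimension $d\ge3$, and let $G$ be a finite abelian group.
\begin{enumerate}
\item If $p$ does not divide $|G|$, or if $|G|=2$, then each $G$-extension of $R$ is Cohen-Macaulay.
\item In all other cases, for each integer $r$ with $2\le r<d$, there is a $G$-extension of $R$ that is a local ring of depth $r$.
\end{enumerate}
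\end{theorem}

The proof is completed in Section~\ref{section:depth}. In the present section, $k$ is a perfect field of characteristic $p>0$, and we construct $G$-extensions $S$ of $k[x,y,z]$ such that
\begin{equation}
\label{star}
\text{$S$ is totally ramified at $(x,y)$, and $S_{(x,y,z)}$ is not Cohen-Macaulay.}\tag{$*$}
\end{equation}
Set $K\colonequals k(x,y)$, and let $\frakn$ be the ideal $(x,y)$ of $k[x,y]$. As in \cite{LS, MSS}, our rings are invariant rings for a diagonal action of $\ZZ/p\ZZ$. We choose one of the factors so that the invariants form the Rees module of a filtration on the other.

\begin{lemma}
\label{lemma:rees}
Let $B$ be a $G$-extension of $k[x,y]$ that is totally ramified at $\frakn$, and let $\sigma$ be a central element of $G$ of order $p$. Let $B_i$ be the kernel of $(\sigma-1)^{i+1}$ on $B$, and assume that $B_i\cap\frakn B\neq\frakn B_i$ for some $i\ge0$. Set
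\[
T\colonequals k[z,w]/(w^p-z^{p-1}w-z),
\]
and let $\tau$ be the $k[z]$-automorphism of $T$ with $\tau(w)=w+z$. Then the ring $S$ of invariants of $\sigma\otimes\tau^{-1}$ on $B\otimes_kT$ is a $G$-extension of $k[x,y,z]$ satisfying \eqref{star}.
\end{lemma}

\begin{proof}
The $k$-algebra $T$ is smooth, and is geometrically integral by Eisenstein's criterion. Hence $B\otimes_kT$ is a normal domain, and is a $(G\times\langle\tau\rangle)$-extension of $k[x,y,z]$. The element $(\sigma,\tau^{-1})$ generates a central complement to $G$, so $S$ is a $G$-extension. The prime $\mathfrak N$ of $B$ over $\frakn$ has residue field $k$. The contraction of $\mathfrak N\otimes_kT$ to $S$ is therefore a prime over $(x,y)$ with inertia group $G$.

Write $B\otimes_kT=\bigoplus_{j=0}^{p-1}B[z]w^j$, and let $D$ be the $B[z]$-linear operator with $D(w^j)=jzw^{j-1}$ for $j<p$. Taylor's formula gives $\tau=\sum_{j<p}D^j/j!$. Likewise, $\sigma=\sum_{j<p}\Delta^j/j!$ for
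\[
\Delta\colonequals\sum_{j=1}^{p-1}(-1)^{j-1}(\sigma-1)^j/j,
\]
because the truncated exponential and logarithm are mutually inverse modulo $p$-th powers. Note that $\Delta^p=0$, and that $B_i$ is the kernel of $\Delta^{i+1}$ on $B$. The operators $\sigma-\tau$ and $\Delta-D$ divide each other in the commutative ring $\FFp[\sigma,\tau]$, so $S$ is the kernel of $\Delta-D$. Comparing coefficients, $\sum s_jw^j$ lies in $S$ precisely if
\[
\Delta^j(s_0)\ =\ j!\,z^js_j\quad\text{ for }0\le j<p.
\]
Thus projection to $s_0$ is an isomorphism of $k[x,y,z]$-modules
\[
S\ \cong\ \bigoplus_{i\ge0}B_iz^i\ \subseteq\ B[z].
\]
Take $u\in B_i\cap\frakn B$ outside $\frakn B_i$. Then $uz^i$ gives a nonzero element of $S/(x,y)S$, which is killed by $z^p$ since $B_{i+p}=B$. Hence $x,y,z$ is not a regular sequence on $S_{(x,y,z)}$.
\end{proof}

This suffices to answer \cite[Question~2.5]{MSS}:

\begin{theorem}
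\label{theorem:cyclic}
Suppose $p$ is odd, and set $\pi\colonequals y^p+x^{p+1}$. The equation
\[
\eta^p-\eta\ =\ (2xy^p+x^{p+2})/\pi^p+1/z^{p-1}
\]
defines a $\ZZ/p\ZZ$-extension of $k[x,y,z]$ satisfying \eqref{star}.
\end{theorem}

\begin{proof}
Let $\theta$ be a root of $\theta^p-\pi^{p-1}\theta=2xy^p+x^{p+2}$, and $B$ the integral closure of $k[x,y]$ in $K(\theta)$. The element $q\colonequals y^2+x\theta$ of $B$ satisfies
\[
q^p=\pi^2\epsilon,\quad\text{ where }\quad\epsilon\colonequals1+x^p\pi^{p-3}\theta=1+x^{p-1}\pi^{p-3}(q-y^2).
\]
The polynomial $\pi$ is irreducible; let $v$ extend the $\pi$-adic valuation to $K(\theta)$, with $v(\pi)=1$. Then $v(q)>0$. As $\pi$ does not divide $1-x^{p-1}y^2\pi^{p-3}$, we get $v(\epsilon)=0$, and so $v(q)=2/p$. It follows that $K(\theta)$ has degree $p$ over $K$. Thus $B$ is a $\ZZ/p\ZZ$-extension, with generator $\sigma\colon\theta\mapsto\theta+\pi$. It is totally ramified at $(\pi)$, and hence at $\frakn$.

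We claim that $\theta\in\frakn B$. The element $\gamma\colonequals q^{(p+1)/2}/\pi$ lies in $B$, since $\gamma^2=q\epsilon$. Moreover,
\[
\pi(\gamma-y)\ =\ q^{(p+1)/2}-y^{p+1}-x^{p+1}y\ \in\ xB.
\]
The ring $B$ is normal of dimension two, hence flat over $k[x,y]$, so $\pi$ is a nonzerodivisor on $B/xB$. Therefore $\gamma=y+x\xi$ for some $\xi\in B$. Substituting this in $\gamma^2=q\epsilon$ and cancelling $x$ gives
\[
\theta\ =\ 2y\xi+x\xi^2-x^{p-1}\pi^{p-3}\theta q,
\]
which proves the claim.

Next, $B_1=B\cap(K+K\theta)$. Suppose $a+c\theta\in B$, with $a,c\in K$. Applying $\sigma-1$ shows that $c\pi\in k[x,y]$. We may also write $a+c\theta=a'+(c/x)q$ with $a'\in K$. These two summands, when nonzero, have values that differ modulo $\ZZ$, so $v(c)+2/p\ge0$. As $p\ge3$, this forces $v(c)\ge0$, and thus $c\in k[x,y]$. So $a+c\theta\mapsto c$ is a linear map $B_1\to k[x,y]$ taking $\theta$ to $1$, whence $\theta\notin\frakn B_1$.

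Lemma~\ref{lemma:rees} now applies with $i=1$. The element $\eta\colonequals\theta/\pi+w/z$ is fixed by $\sigma\otimes\tau^{-1}$ but not by $\sigma$, so it generates $\ffrac(S)$ over $k(x,y,z)$. It satisfies the stated equation.
\end{proof}

For larger groups we use cones over curves. A finite Galois extension $F$ of $k(t)$ is \emph{geometric} if $k$ is algebraically closed in $F$. Given such an $F$, take an indeterminate $t_0$, set $t_1\colonequals tt_0$, and let $C_F$ be the integral closure of $k[t_0,t_1]$ in $F(t_0)$. This is an $\NN$-graded normal domain with degree zero component $k$, and is a graded free $k[t_0,t_1]$-module. Away from the origin, it is the pullback of the cover of $\PP^1_k$ defined by $F$. These statements hold in characteristic zero as well.

\begin{theorem}
\label{theorem:central}
Let $G$ be the Galois group of a geometric extension $F$ of $k(t)$. Suppose $G$ has a central element $\sigma$ of order $p$, and $|G|>p$. Then $k[x,y,z]$ has a $G$-extension satisfying \eqref{star}.
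\end{theorem}

\begin{proof}
Let $F_0$ be the fixed field of $\sigma$, and set $C\colonequals C_{F_0}$. Regard $k[x,y]$ as a finite extension of $k[t_0,t_1]$ by setting
\[
t_0=y^p+x^{2p+1}\quad\text{ and }\quad t_1=y^{2p}+x^{p+1};
\]
finiteness follows from $t_1=(t_0-x^{2p+1})^2+x^{p+1}$. Set $A\colonequals C\otimes_{k[t_0,t_1]}k[x,y]$.

We first check that $A$ is normal. It is free over $k[x,y]$, so it suffices to work over points of the plane of codimension at most one. There, $\Spec A$ is the pullback of the cover defined by $F_0$ along the map $t=t_1/t_0$ to $\PP^1_k$. Over the generic point of $\PP^1_k$, that cover is \'etale. The remaining points to consider are generic points of closed fibers of $t$, and we claim that $t$ is smooth at these; normality then follows. Indeed, for $a,b\in\overline{k}$ not both zero, a repeated factor of $at_0+bt_1$ divides the $x$-derivative $ax^{2p}+bx^p$. It thus lies in $\overline{k}[x]$, and must divide the coefficients $a$ and $b$ of $y^p$ and $y^{2p}$. So the closed fibers are geometrically reduced, proving the claim.

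The ring $A/\frakn A=C/(t_0,t_1)C$ is local with residue field $k$. Hence $A$ is a domain, and is a $G/\langle\sigma\rangle$-extension of $k[x,y]$ that is totally ramified at $\frakn$.

Let $u\in C$ be a homogeneous element of largest degree outside $(t_0,t_1)C$. Its degree is positive since $|G|>p$, so
\[
u\notin\frakn A\quad\text{ and }\quad u^p\in(t_0,t_1)C.
\]
Let $A'$ be the integral closure of $A$ in $\ffrac(A)(x^{1/p})$. This field has degree $p$ over $\ffrac(A)$, as $\ffrac(A)$ is separable over $K$. The elements
\[
t_0^{1/p}=y+x^2x^{1/p}\quad\text{ and }\quad t_1^{1/p}=y^2+x\,x^{1/p}
\]
lie in $\frakn A'$. They generate $\ffrac(C)^{1/p}$ over $\ffrac(C)$, because $k$ is perfect and $\ffrac(C)$ is separable over $k(t_0,t_1)$. Hence $C^{1/p}\subseteq A'$, and taking $p$-th roots gives $u=xs_1+ys_2$ with $s_i\in A'$. Write $s_i=P_i(x^{1/p})/\delta$, where $0\neq\delta\in k[x,y]$, and $P_i\in A[X]$ has degree less than $p$. Then
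\begin{equation}
\label{equation:identity}
\delta u\ =\ xP_1(X)+yP_2(X)\quad\text{ in }A[X].
\end{equation}

We now approximate $x^{1/p}$ by an element of a $G$-extension, using the standard twisting of a central embedding problem. Write $F=F_0(\eta_0)$, where $\sigma(\eta_0)=\eta_0+1$, and set $\alpha\colonequals\eta_0^p-\eta_0\in F_0$. Since $\sigma$ is central, the elements $c_g\colonequals g(\eta_0)-\eta_0$ lie in $F_0$. They satisfy $c_{gh}=c_g+g(c_h)$ and $c_g^p-c_g=g(\alpha)-\alpha$. Choose a nonzero $b\in\delta^pk[x,y]$ with $b\alpha\in A$, and set
\[
L\colonequals\ffrac(A)[\eta]/(\eta^p-\eta-\alpha-x/b^p).
\]
The rule $g(\eta)=\eta+c_g$ extends the action of $G$ on $\ffrac(A)$ to a faithful action on $L$. Let $B$ be the integral closure of $A$ in $L$. The element $\theta\colonequals b\eta$ satisfies
\[
\theta^p\ =\ x+b^{p-1}(\theta+b\alpha),
\]
so $\theta\in B$ and $\theta^p\equiv x$ modulo $\delta^pB$. It follows that $P_i(\theta)^p\equiv\delta^ps_i^p$ modulo $\delta^pB$. Since $s_i^p\in A$, we conclude that $P_i(\theta)/\delta\in B$. By \eqref{equation:identity}, $u\in\frakn B$.

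As $u\notin\frakn A$, the ring $B_\frakn$ is not faithfully flat over $A_\frakn$. In particular, $B$ is not a product of $p$ copies of $A$, so $L$ is a field and $B$ is a $G$-extension of $k[x,y]$. Also, $B_\frakn$ is not \'etale over $A_\frakn$, so $\sigma$ fixes a point of the geometric fiber of $B$ over $\frakn$. That fiber is a single $\langle\sigma\rangle$-orbit, since $A$ is totally ramified at $\frakn$. Hence $B$ is totally ramified at $\frakn$, and Lemma~\ref{lemma:rees} applies with $i=0$ and $B_0=A$.
\end{proof}

\section{Three-generated ideals and depth}
\label{section:depth}

We pass to arbitrary dimension by substituting for $x,y,z$ three elements that generate an ideal of height two. This is suggested by Bruns's theorem that three-generated ideals have essentially arbitrary resolutions \cite{Bruns}. However, we need to preserve normality, and to control the base change of an unknown module of finite length. For the latter we use the following case of \cite[Theorem~1.1 and Corollary~2.2]{Mustata}:

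\begin{theorem}[Musta\c{t}\u{a}]
\label{theorem:mustata}
Let $I$ be a nonzero squarefree monomial ideal in a polynomial ring $P\colonequals k[x_1,\dots,x_n]$ over a field, and $\Sigma$ the simplicial complex of sets $\Phi$ with $\prod_{j\notin\Phi}x_j\in I$. For $\alpha\in\ZZ^n$, the component $H^3_I(P)_\alpha$ is isomorphic to the first cohomology, with coefficients in $k$, of the restriction of $\Sigma$ to $\{j\mid\alpha_j<0\}$. The natural map $\Ext^3_P(P/I,P)\to H^3_I(P)$ is an isomorphism onto the sum of the components with $\alpha\ge(-1,\dots,-1)$.
\end{theorem}

\begin{lemma}
\label{lemma:three}
Let $k$ be a field and $P\colonequals k[x_1,\dots,x_n]$, where $n\ge3$. There exist $f_1,f_2,f_3\in(x_1,\dots,x_n)$ and $s\in P$ such that, with $J\colonequals(f_1,f_2,f_3)$,
\begin{enumerate}
\item no prime of height one contains $J$, or contains all size three minors of $(\partial f_i/\partial x_j)$;
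\item $(x_1,\dots,x_n)s\subseteq J$, and the class $[s/f_1f_2f_3]$ in $H^3_J(P)$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=3$, take $f_i=x_i$ and $s=1$. For $n\ge4$, read indices modulo $n$, and let $I$ be generated by the monomials $m_i\colonequals\prod_{j\neq i,i+1}x_j$. If $n=4$, set
\[
f_1\colonequals x_1x_2,\qquad f_2\colonequals x_3x_4,\qquad f_3\colonequals x_1x_4+x_2x_3^2.
\]
If $n\ge5$, set
\[
f_1\colonequals\sum_im_i,\qquad f_2\colonequals\sum_i\prod_{j\neq i}x_j,\qquad f_3\colonequals x_1\cdots x_n.
\]
In either case $J\subseteq I$, and in fact $\sqrt J=I$. For $n=4$, this holds because the product of the two terms of $f_3$ lies in $J$. For $n\ge5$, at least two coordinates vanish at a common zero of $f_2$ and $f_3$, so at most one of the summands of $f_1$ is nonzero there.

The complex $\Sigma$ associated to $I$ is an $n$-cycle. By Theorem~\ref{theorem:mustata}, $\Ext^3_P(P/I,P)$ is isomorphic to $P/(x_1,\dots,x_n)$, and injects into $H^3_I(P)=H^3_J(P)$. This injection factors through Koszul cohomology:
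\[
\Ext^3_P(P/I,P)\longrightarrow\Ext^3_P(P/J,P)\longrightarrow H^3(f_1,f_2,f_3;P)=P/J\longrightarrow H^3_J(P).
\]
Taking $s$ to represent the image of a generator in $P/J$ gives (2).

Since $I$ has height two, only the assertion about minors remains. If $n=4$, the coprime polynomials $x_3(x_1x_4-x_2x_3^2)$ and $x_2(x_1x_4-2x_2x_3^2)$ are among the minors. Suppose $n\ge5$; we may take $k$ to be algebraically closed. At a general point of the hyperplane $x_i=0$, the form $df_3$ is a nonzero multiple of $dx_i$. The restrictions of $f_2$ and $f_1/f_2$ to this hyperplane are $\prod_{j\neq i}x_j$ and $1/x_{i-1}+1/x_{i+1}$, which have independent differentials. So the Jacobian matrix has rank three there.

On the complement of the coordinate hyperplanes, set $u_i\colonequals1/x_i$, and replace $f_1,f_2,f_3$ by
\[
f_1/f_3=\sum u_iu_{i+1},\qquad f_2/f_3=\sum u_i,\qquad1/f_3=\prod u_i.
\]
Applying the derivations $u_i\,\partial/\partial u_i$, we see that the rank drops only where the three vectors $\big(u_i(u_{i-1}+u_{i+1})\big)_i$, $(u_i)_i$, and $(1)_i$ are dependent. At such a point, either all the $u_i$ are equal, or there exist $a,b\in k$ with
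\[
u_{i+1}\ =\ b+a/u_i-u_{i-1}\quad\text{ for each }i.
\]
Points of the second kind are determined by $a,b,u_1,u_2$, so they form a set of dimension at most $4$. This suffices when $n\ge6$. When $n=5$, the parameters must also satisfy $u_6=u_1$. This condition is nontrivial, since for $a=0$ the recursion gives $u_6=u_2$, so the dimension is at most $3$.
\end{proof}

\begin{proposition}
\label{proposition:depth}
Let $k$ be a perfect field, and $R$ a regular local ring of dimension $d$ containing $k$. Assume that $k[x,y,z]$ has a $G$-extension satisfying \eqref{star}, or that $R$ is complete and $k\llbracket z\rrbracket[x,y]$ has a $G$-extension satisfying \eqref{star}. Then, for each $r$ with $2\le r<d$, the ring $R$ has a $G$-extension that is local of depth $r$.
\end{proposition}

\begin{proof}
Let $R_0\subseteq S_0$ be the localization of the given extension at $(x,y,z)$. The $R_0$-module $S_0$ is reflexive and not free, so its dual has projective dimension one, and is free on the punctured spectrum. Dualizing a resolution of the dual gives an exact sequence
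\begin{equation}
\label{equation:syzygy}
0\longrightarrow S_0\longrightarrow R_0^a\longrightarrow R_0^b\longrightarrow E\longrightarrow0,
\end{equation}
where $E$ is nonzero and of finite length.

Let $x_1,\dots,x_d$ be a regular system of parameters for $R$. As $k$ is perfect, $\widehat R=\kappa\llbracket x_1,\dots,x_d\rrbracket$ for a coefficient field $\kappa$ containing $k$. Set $n\colonequals d-r+2$, and take $f_1,f_2,f_3$, $J$, and $s$ as in Lemma~\ref{lemma:three}. Regard $R$ as an $R_0$-algebra by substituting $f_1,f_2,f_3$ for $x,y,z$.

We claim that $R_0\to R_\frakq$ is a regular homomorphism, i.e., flat with geometrically regular fibers, for each prime $\frakq$ of height at most one. By faithfully flat descent, we may assume for this that $R$ is complete. A flat local homomorphism with excellent source and geometrically regular closed fiber is regular \cite{AndreM}, so the inclusion of $R_0$ in $\Lambda\colonequals\kappa\llbracket x,y,z,x_1,\dots,x_d\rrbracket$ is regular. Now
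\[
R\ =\ \Lambda/(x-f_1,\ y-f_2,\ z-f_3),
\]
and the derivations $\partial/\partial x_j$ of $\Lambda$ are $R_0$-linear. Some size three minor of $(\partial f_i/\partial x_j)$ lies outside $\frakq$. At each point of $\Spec R$ where this minor is invertible, the three displayed equations are part of a regular system of parameters on the geometric fiber of $R_0\to\Lambda$. The claim follows by the local criterion for flatness \cite[Corollary to Theorem~22.5]{Matsumura}. In particular, $R_0\to R$ is injective, and $S_0\otimes_{R_0}R_\frakq$ is normal \cite[Theorem~32.2]{Matsumura}.

Let $U$ be the complement of $V(J)$ in $\Spec R$; it contains each prime of height at most one, so $\Gamma(U,\calO_U)=R$. Let $S$ be the ring of sections of $S_0\otimes_{R_0}R$ over $U$. Since \eqref{equation:syzygy} is locally split on the punctured spectrum of $R_0$, its pullback to $U$ is exact, and we obtain an exact sequence
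\begin{equation}
\label{equation:pullback}
0\longrightarrow S\longrightarrow R^a\longrightarrow R^b\longrightarrow E\otimes_{R_0}R\longrightarrow0.
\end{equation}
Thus $S$ is a finitely generated reflexive $R$-module, and is normal in codimension one. It is therefore the integral closure of $R$ in the $G$-Galois algebra $\ffrac(S_0)\otimes_{\ffrac(R_0)}\ffrac(R)$.

As $H^3_J(R)\neq0$, some prime $\frakp$ of $R$ contains $f_1$ and $f_2$ but not $f_3$. This prime lies in $U$ and contracts to $(x,y)$, so the geometric fiber of $S$ over $\frakp$ is a single point by \eqref{star}. Each component of $\Spec S$ surjects onto $\Spec R$, so $S$ is a domain. It is thus a $G$-extension of $R$, and it is local, being totally ramified at $\frakp$.

It remains to compute the depth. The map $R_0\to\widehat R$ factors through $Q\colonequals\kappa\llbracket x_1,\dots,x_n\rrbracket$. Let $e$ be a nonzero socle element of $E$. Since $H^3_{(x,y,z)}(R_0)$ is injective, there is a linear map from $E$ to this module with $e\mapsto[1/xyz]$. After tensoring with $Q$, it sends $e\otimes s$ to the nonzero element $[s/f_1f_2f_3]$ of $H^3_J(Q)$. So $e\otimes s$ is a nonzero element of $E\otimes_{R_0}Q$. It is killed by $x_1,\dots,x_n$, since $x_js\in J$. Hence $E\otimes_{R_0}Q$ has projective dimension $n$ over $Q$, and by faithful flatness, so does $E\otimes_{R_0}R$ over $R$. By \eqref{equation:pullback}, $S$ has projective dimension $n-2$, and therefore depth $d-n+2=r$.
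\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(1) If $p$ does not divide $|G|$, this is Theorem~\ref{theorem:roberts}. For $|G|=2$, we recall the argument from \cite{MSS}: by the direct summand theorem \cite{Hochster}, a $G$-extension $S$ is isomorphic to $R\oplus S/R$, so $S/R$ is reflexive of rank one, and hence free.

(2) By Proposition~\ref{proposition:depth}, it suffices to find a $G$-extension of $\FFp[x,y,z]$ satisfying \eqref{star}. If $|G|=p$, then $p$ is odd, and we use Theorem~\ref{theorem:cyclic}. Otherwise Theorem~\ref{theorem:central} applies, since over any field $k$, each finite abelian group is the Galois group of a geometric extension of $k(t)$, see \cite[\S16.3]{FJ}.
\end{proof}

\section{Nonabelian extensions}

We use the following result, along with the method of patching mock covers by which it is proved in \cite{Harbater}:

\begin{theorem}[Harbater]
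\label{theorem:harbater}
If $k$ is an algebraically closed field, then each finite group is a Galois group over $k(t)$.
\end{theorem}

The other ingredient is the principle that a large gap in the splitting type of a cover of $\PP^1$ forces an intermediate cover, see, for example, \cite{VV}.

\begin{theorem}
\label{theorem:nonabelian}
Let $R$ be a complete regular local ring of dimension $d$ that contains an algebraically closed field $k$, of any characteristic. Let $G$ be a finite nonabelian group. Then, for each $r$ with $2\le r<d$, the ring $R$ has a $G$-extension of depth $r$.
\end{theorem}

\begin{proof}
Suppose first that each element of $G$ whose order is invertible in $k$ is central. Then the characteristic of $k$ is a prime $p$ dividing $|G|$, and the center of a Sylow $p$-subgroup is central in $G$. The result follows from Theorems~\ref{theorem:harbater} and~\ref{theorem:central} and Proposition~\ref{proposition:depth}.

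We may thus fix a noncentral element $h$ whose order $m$ is invertible in $k$. Set $H\colonequals\langle h\rangle$ and $V\colonequals k\llbracket z\rrbracket$. By Proposition~\ref{proposition:depth}, it suffices to construct a $G$-extension of $V[x,y]$ satisfying \eqref{star}. Let $X\colonequals\Proj V[x,y]$, with closed fiber $X_0$ and $z$-adic completion $\widehat X$. Write $\infty$ for the point $y=0$ of $X_0$.

Consider a Galois extension $F$ of $k(t)$, with group $\Gamma$, that is unramified at $t=0$. Let $u,v\in k[x,y]$ be coprime forms of degree $N\ge1$, with $u$ squarefree. The base change of $C_F$ along $(t_0,t_1)\mapsto(u,zv)$ defines a sheaf of algebras $\calA(F,u,v)$ on $X$, with an action of $\Gamma$. As a module it is $\bigoplus_j\calO_X(-Na_j)$, where the $a_j$ are the degrees of a homogeneous basis for $C_F$. It has two further properties:
\begin{enumerate}
\item[(a)] At a zero of $u$ on $X_0$, the functions $u/v$ and $z$ are regular parameters for $X$. The completed stalk there is thus the completion of $C_F$ at its homogeneous maximal ideal, which is a normal local ring.
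\item[(b)] Where $u\neq0$, the sheaf is pulled back from the cover of $\PP^1_k$ along $t=zv/u$. That cover splits over $k\llbracket t\rrbracket$, so on this open subset of $\widehat X$, the completed sheaf is equivariantly isomorphic to the split algebra $\calO_{\widehat X}^{\,\Gamma}$.
\end{enumerate}

Let $F_G$ be an extension of $k(t)$ with group $G$; after translating $t$, it is unramified at $t=0$. Set $\calC\colonequals\calA(F_G,y,x)$, and let $-c$ be its degree on $X_0$. Fix $N>2c$, and a squarefree form $u$ of degree $N$ that is coprime to $y$. The field $F_H\colonequals k(t)(\sqrt[m]{1-t^m})$ has
\[
C_{F_H}\ =\ k[t_0,t_1,w]/(w^m-t_0^m+t_1^m),
\]
and we let $H$ act on $w$ by a faithful character $\chi$. Set $\calB\colonequals\Ind_H^G\calA(F_H,u,y^N)$, a product of $[G:H]$ algebras permuted by $G$. As a $G$-equivariant module,
\begin{equation}
\label{equation:induced}
\calB\ \cong\ \bigoplus_{a=0}^{m-1}\Ind_H^G(\chi^a)\otimes_k\calO_X(-aN).
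\end{equation}

On $\widehat X$, take the completion of $\calB$ away from $\infty$, and the completion of $\calC$ away from the zeros of $u$. By (b), both are isomorphic to $\calO_{\widehat X}^{\,G}$ on the overlap, so they glue. By Grothendieck's existence theorem \cite[Th\'eor\`eme~5.1.4]{EGA}, completion is an equivalence between coherent sheaves on $X$ and on $\widehat X$. We thus obtain a locally free sheaf of algebras $\calS$ on $X$, with an action of $G$.

Set $Y\colonequals\Spec\calS$. All closed points of $X$ lie on $X_0$, so $Y$ is normal by (a) and (b). It has only one point over $\infty$, hence is integral, and its function field $L$ is Galois over that of $X$, with group $G$. The section ring
\[
S\colonequals\bigoplus_{i\ge0}H^0(X,\calS(i))
\]
is the integral closure of $V[x,y]$ in $L(y)$, so it is a $G$-extension of $V[x,y]$. Its degree zero component is a domain that is finite over $V$, and it equals $V$ because $Y$ has a $V$-point by (b). Hence $S$ is totally ramified at $(x,y)$.

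Suppose $S_{(x,y,z)}$ is Cohen-Macaulay. Then $S$ is a graded free $V[x,y]$-module, so
\[
\calS\ \cong\ \bigoplus_j\calO_X(-e_j),\quad\text{ with }e_1\le e_2\le\cdots.
\]
Let $b_1\le b_2\le\cdots$ be the corresponding integers for \eqref{equation:induced}, and use a bar for restriction to $X_0$. The algebras $\overline\calS$ and $\overline\calB$ agree away from $\infty$. Near $\infty$, the algebra $\overline\calB$ is split, and is the normalization of $\overline\calS=\overline\calC$. Hence $\overline\calS\subseteq\overline\calB$, and the colength equals that of $\overline\calC$ in $\calO_{X_0}^{\,G}$, namely $c$. The inclusion gives $e_j\ge b_j$ for each $j$, and $\sum(e_j-b_j)=c$, so
\[
b_j\ \le\ e_j\ \le\ b_j+c\quad\text{ for each }j.
\]

For $a=0,1$, let $\calF_a$ be the sum of the summands of $\calS$ with $e_j\le aN+c$. It has rank $(a+1)[G:H]$, and the other summands have $e_j\ge(a+1)N>aN+2c$. There is no nonzero map $\calO(-e)\to\calO(-e')$ when $e<e'$, so $\calF_a$ is $G$-stable and contains $1$, and $\calF_0\calF_a\subseteq\calF_a$. For the same reason, $\overline\calF_a$ lies in the restriction of the first $a+1$ terms of \eqref{equation:induced}. Comparing ranks, the generic fibers of $\overline\calF_0$ and $\overline\calF_1/\overline\calF_0$ are the representations $\Ind_H^G(1)$ and $\Ind_H^G(\chi)$, respectively, over the function field of $X_0$.

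Let $L_a\subseteq L$ be the generic fiber of $\calF_a$. Then $L_0$ is a subfield of degree $[G:H]$, so it is the fixed field of a subgroup $H'$ of order $m$. This subgroup acts trivially on $\calF_0$, hence on $\Ind_H^G(1)$, which forces $H'=H$. Consequently $h$ acts $L_0$-linearly on the one-dimensional $L_0$-vector space $L_1/L_0$, and so acts by an $m$-th root of unity, necessarily in $k$. It acts by the same scalar on $\calF_1/\calF_0$, and hence on $\Ind_H^G(\chi)$. This representation of $G$ is faithful, so $h$ is central, a contradiction. Thus $S$ satisfies \eqref{star}.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{theorem:nonabelian} holds for all regular local rings containing a field. For $\QQ[x,y,z]_{(x,y,z)}$, it would imply, by Hilbert's irreducibility theorem, that each finite nonabelian group is a Galois group over $\QQ$.
\end{remark}

\section{Mixed characteristic}

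Following Krasner and Deligne \cite{Deligne}, a local field of characteristic $p$ can be approximated by highly ramified local fields of characteristic zero. The same idea transfers our examples to mixed characteristic.

\begin{theorem}
\label{theorem:mixed}
Let $p$ be a prime, and $G$ a finite group with $|G|>2$ that is nonabelian or has order divisible by $p$. For all integers $2\le r<d$, there is a complete regular local ring of mixed characteristic $p$ and dimension $d$ that has a $G$-extension of depth $r$.
\end{theorem}

\begin{proof}
Let $k$ be an algebraic closure of $\FFp$, with ring of Witt vectors $W$. Set $\Lambda\colonequals W\llbracket x_1,\dots,x_d\rrbracket$ and $R\colonequals\Lambda/p\Lambda$. By Theorem~\ref{theorem:main} or~\ref{theorem:nonabelian}, $R$ has a $G$-extension $S$ of depth $r$. Let $\theta\in S$ be a primitive element for the field extension, and lift its minimal polynomial to a monic polynomial $F\in\Lambda[X]$. Let $\delta\in\Lambda$ be $x_1$ times the discriminant of $F$, and set
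\[
\widetilde R\colonequals\Lambda/(p-\delta^7).
\]
This is a complete regular local ring of dimension $d$. Since $\widetilde R/\delta^7\widetilde R=R/\delta^7R$ has dimension $d-1$, the element $p=\delta^7$ of $\widetilde R$ is nonzero.

Set $A\colonequals R[X]/(F)=R[\theta]$ and $\widetilde A\colonequals\widetilde R[X]/(F)$. These rings agree modulo $\delta^7$, so their ideals containing $\delta^7$ correspond. Let $\widetilde\frakc$ correspond to the ideal $\frakc\colonequals\delta S$ of $A$. From $\frakc^2=\delta\frakc$ we get $\widetilde\frakc^{\,2}=\delta\widetilde\frakc$, as all four ideals contain $\delta^2$. Hence $\widetilde S\colonequals\delta^{-1}\widetilde\frakc$ is a subring of $\widetilde A[1/\delta]$ that contains $\widetilde A$ and is finite over $\widetilde R$. For $P\in\Lambda[X]$ with image in $\widetilde\frakc$, the rule $P/\delta\mapsto P(\theta)/\delta$ defines an isomorphism of modules
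\begin{equation}
\label{equation:close}
\widetilde S/\delta^5\widetilde S\ \cong\ S/\delta^5S.
\end{equation}
It respects multiplication, since an identity $P_1P_2=\delta P_3$ in $\widetilde A$ holds in $A$ modulo $\delta^7$.

By \eqref{equation:close}, $\widetilde S$ is local, and it has depth $r$ since $\delta$ is a nonzerodivisor on both rings. It is also normal. Indeed, $\widetilde S[1/\delta]$ is \'etale over $\widetilde R[1/\delta]$. If a prime of $\widetilde S$ contains $\delta$ and has a local ring of depth one, then the corresponding local ring of $S$ has depth one, and is a discrete valuation ring. The two local rings have the same embedding dimension by \eqref{equation:close}, so the first is a discrete valuation ring as well. By Serre's criterion, $\widetilde S$ is a normal domain. It is thus the integral closure of $\widetilde R$ in the field $\widetilde L\colonequals\ffrac(\widetilde R)[X]/(F)$.

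It remains to identify the Galois group. For $g\in G$, choose $a_g\in\widetilde S$ corresponding to $g(\theta)$ under \eqref{equation:close}. Since $F'(g(\theta))$ divides $\delta$ in $S$, the element $F'(a_g)$ divides $\delta$ in $\widetilde S$. Hence
\[
F(a_g)\ \in\ \delta^5\widetilde S\ \subseteq\ F'(a_g)^2\,\delta^3\widetilde S.
\]
By Hensel's lemma \cite[Theorem~7.3]{Eisenbud}, $F$ has a root in $\widetilde S$ congruent to $a_g$ modulo $\delta^3$. Sending $X$ to this root defines an automorphism $\widetilde g$ of $\widetilde L$, and so of $\widetilde S$. For $P$ as above, $\widetilde g(P)$ corresponds to $g(P(\theta))$ modulo $\delta^3$. Cancelling $\delta$, we see that $\widetilde g$ and $g$ induce the same automorphism of $\widetilde S/\delta^2\widetilde S\cong S/\delta^2S$. The action of $G$ on this ring is faithful, because $g(\theta)-\theta$ divides $\delta$ for $g\neq1$. So the $\widetilde g$ are $|G|$ distinct automorphisms, $\widetilde L$ is Galois over $\ffrac(\widetilde R)$, and reduction modulo $\delta^2$ identifies its Galois group with $G$.
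\end{proof}

The argument for $|G|=2$ in Theorem~\ref{theorem:main} applies to each regular local ring, by the direct summand theorem of Andr\'e \cite{AndreY}. Combining this with Theorems~\ref{theorem:roberts}, \ref{theorem:main}, \ref{theorem:nonabelian}, and~\ref{theorem:mixed} gives:

\begin{corollary}
\label{corollary:classification}
Consider the regular local rings of one of the following types: equal characteristic zero, characteristic $p$, or mixed characteristic $p$, for a fixed prime $p$. For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item each $G$-extension of each such ring is Cohen-Macaulay;
\item each $G$-extension of each such ring of dimension three is Cohen-Macaulay;
\item $|G|=2$, or $G$ is abelian and $|G|$ is a unit in these rings.
\end{enumerate}
\end{corollary}

The rings constructed in Theorem~\ref{theorem:mixed} are ramified, which leaves open:

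\begin{question}
Let $(R,\frakm)$ be a regular local ring of mixed characteristic $p$ and dimension at least three, with $p\notin\frakm^2$. For which finite abelian groups $G$ is each $G$-extension of $R$ Cohen-Macaulay?
\end{question}

\begin{remark}
\label{remark:unramified}
The answer includes $\ZZ/p\ZZ$, so the exact analogue of Theorem~\ref{theorem:main} is false in mixed characteristic. Extensions of degree $p$ of such rings are the subject of \cite{Koh}, and we claim no novelty for the following variant of the quadratic argument.

Let $S$ be a $\ZZ/p\ZZ$-extension of $R$, with generator $\sigma$. By \cite{AndreY}, $S\cong R\oplus S/R$, so $S/R$ is a reflexive $R$-module of rank $p-1$. It is killed by $1+\sigma+\dots+\sigma^{p-1}$, hence is a module over
\[
R'\colonequals R[X]/(1+X+\dots+X^{p-1}).
\]
The defining polynomial is Eisenstein in $X-1$, with constant term $p\notin\frakm^2$, so $R'$ is a regular local ring. As an $R'$-module, $S/R$ is reflexive of rank one, and therefore free. It follows that $S$ is a free $R$-module.
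\end{remark}

\end{document}
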